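\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\vr}{\varrho}
\newcommand{\vrs}{\varrho^*}
\newcommand{\vu}{{\bf u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\dist}{\mathfrak d}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}

\title{\bf The hard congestion limit for multi-dimensional\\ Euler flows with a moving front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract:} We justify the inviscid two-phase compressible/incompressible model of congestion as the limit of the Euler equations with a singular pressure, in any dimension $d\ge2$ and with a transported congestion density. The phases are separated by an advancing front of arbitrary shape and strength. We prove that, for prepared data, shock solutions of the singular system exist on any time interval on which the two-phase flow is piecewise smooth. The shock surface, the density, the velocity and the pressure converge with all their derivatives, at the optimal rate. The main ingredient is an energy estimate for multi-dimensional shocks which is uniform as the Mach number behind the shock tends to zero.}

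\section{Introduction}

A fluid description of a crowd, of traffic or of a granular medium has to respect a packing bound. In a \emph{hard} model the bound is a constraint, and the flow becomes incompressible where it is attained. In a \emph{soft} model it is enforced by a pressure that blows up at the maximal density. Soft models are used to compute the hard ones, because they do not require tracking the boundary of the congested region. We prove that the two descriptions agree for inviscid flows in several dimensions in which this boundary is present and moves.

On the torus $\Omega=\mathbb T^d$, $d\ge2$, we consider
\begin{equation}\label{sys}
\pt\vr+\Div(\vr\vu)=0,\qquad
\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla P=0,\qquad
\pt Z+\Div(Z\vu)=0 .
\end{equation}
Here $\vr$ is the density, $\vu$ the velocity, and $Z=\vr/\vrs$, where the congestion density $\vrs$ is transported by the flow. Let $p(Z)=Z^\gamma$, $\gamma>1$. The hard model, to which we refer as the case $\ep=0$, is closed by
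\begin{equation}\label{hard}
P=p(Z)+\pi,\qquad Z\le1,\qquad \pi\ge0,\qquad (1-Z)\pi=0,
\end{equation}
and the soft model by
\begin{equation}\label{soft}
P=P_\ep(Z)=p(Z)+\ep\frac{Z^\alpha}{(1-Z)^\beta},\qquad \ep>0,\quad\alpha\ge0,\quad\beta>0 .
\end{equation}

These models are due to Degond, Minakowski and Zatorska \cite{DMZ}. With viscosity added, they proved that weak solutions converge as $\ep\to0$, the limit pressure being a measure. Earlier viscous results are those of Lions and Masmoudi \cite{LM} and of Perrin and Zatorska \cite{PZ}. As noted in \cite{DMZ}, viscosity is needed only for the analysis, and the computations of \cite{DHN,DMNZ} concern the Euler system. Moreover, the compactness method gives neither a rate nor any information on the interface.

The results on the inviscid limit $\ep\to0$ that we know of are one-dimensional. They concern Riemann problems \cite{DHN}, smooth solutions \cite{BP} and, closest to our subject, small $BV$ perturbations of a front, treated by Ancona, Bianchini and Perrin \cite{ABP}. Viscous fronts in one dimension are studied in \cite{DP1,DP2}, and weak solutions of the pressureless hard model are built by other approximations in \cite{Be,PW,Pe}. In one dimension a congested block moves rigidly. For $d\ge2$ it carries an incompressible flow with vorticity, coupled nonlocally to the shape of the front.

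We work with the following solutions. We denote by $N$ the outer normal of the congested region, by $V$ the normal speed of its boundary, and by a superscript $f$ the values in the free region. We put $P_0=p$.

\begin{df}[Front solution]\label{def}
Let $\ep\ge0$. A \emph{configuration} on $[0,\tau]$ consists of smooth open sets $\Omega_t$, moving by a smooth isotopy, with $\Gamma_t=\partial\Omega_t\ne\emptyset$, and of fields $\cU=(Z,\vu,\vrs,P)$ with $Z,\vrs>0$. The fields are $C^\infty$ in $(t,x)$ up to the front on each side, and satisfy, up to the front:
\begin{description}
\item{(i)} $Z^f<1$ and $P^f=P_\ep(Z^f)$ outside $\Omega_t$;
\item{(ii)} $P>1$ in $\Omega_t$, with $P=P_\ep(Z)$ if $\ep>0$ and $Z=1$ if $\ep=0$;
\item{(iii)} $w:=V-\vu^f\cdot N>0$ and $j:=V-\vu\cdot N>0$ on $\Gamma_t$. If $\ep>0$, the Lax inequalities $\vrs w^2>P_\ep'(Z^f)$ and $\vrs j^2<P_\ep'(Z)$ hold.
\end{description}
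It is a \emph{front solution} if \eqref{sys} holds in the sense of distributions. Equivalently, \eqref{sys} holds on each side, and on $\Gamma_t$
\begin{equation}\label{RH}
\vrs=\vr^{*f},\qquad \vu=\vu^f+\Big(1-\frac{Z^f}{Z}\Big)wN,\qquad
P-P^f=\vr^f\Big(1-\frac{Z^f}{Z}\Big)w^2 .
\end{equation}
It is a \emph{formal solution} if these equations hold up to errors vanishing to infinite order at $t=0$. The initial values of a formal solution are called \emph{compatible data}.
\end{df}

For $\ep=0$, (ii) says that $\pi>0$. Then $P-P^f>p'(Z^f)(1-Z^f)$ by convexity, and \eqref{RH} gives
\begin{equation}\label{super}
\vrs w^2>p'(Z^f).
\end{equation}
Thus the front is supersonic with respect to the free phase in this case too.

Compatible data determine all time derivatives at $t=0$. Indeed, $V$ is given by the jump relation for $Z$. When $\ep=0$, the pressure is found from $\Div(\nabla P/\vrs)=-\tr(\nabla\vu)^2$ with the boundary values \eqref{RH}. One then differentiates these relations and \eqref{sys} repeatedly.

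To compare flows with different fronts, fix a reference configuration, marked by bars, with isotopy $\Phi$ and $\Phi(0,\cdot)={\rm id}$. Let $O=\overline\Omega_0$ be its initial congested open set, $S=\partial O$, $n$ the outer normal, and $\hat y$ the point of $S$ nearest to $y$. Let $\chi$ be a cut-off supported near $S$ and equal to $1$ close to $S$. A nearby front is the image of $S$ under
\begin{equation}\label{Psi}
\Psi(t,y)=\Phi\big(t,\,y+\chi(y)\theta(t,\hat y)n(\hat y)\big)
\end{equation}
for a small function $\theta$. With $\partial$ standing for derivatives in time and space, we set
\[
\dist_k(t)=\sum_{|\nu|\le k+1}\|\partial^\nu\theta(t)\|_{L^\infty(S)}
+\sum_{|\nu|\le k}\big\|\partial^\nu(\cU\circ\Psi-\overline\cU\circ\Phi)(t)\big\|_{L^\infty(\Omega\setminus S)} .
\]
Our main result is the following.

\begin{thm}\label{main}
Take as reference any front solution of \eqref{sys}, \eqref{hard} on $[0,\tau]$. There are $K_0=K_0(d)$ and $\ep_0,\eta_*>0$ such that the following holds for $0<\ep\le\ep_0$.
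\begin{description}
\item{(a)} All compatible data for \eqref{sys}, \eqref{soft} with $\dist_{K_0}(0)\le\eta_*$ generate a unique front solution on the whole of $[0,\tau]$. It satisfies the local energy inequality.
\item{(b)} For each $k$ there is $K=K(k,d)$ such that, if in addition $\dist_K(0)\le M$, then
\[
\sup_{0\le t\le\tau}\dist_k(t)\le C\big(\dist_K(0)+\ep^{1/\beta}+\ep\big),
\]
where $C$ depends on $k$, $M$ and the reference solution, but not on $\ep$.
\item{(c)} There are compatible data with $\dist_K(0)\le C_K(\ep^{1/\beta}+\ep)$ for every $K$. The corresponding solutions satisfy, for all $k$ and $t\in[0,\tau]$,
\[
C_k^{-1}(\ep^{1/\beta}+\ep)\le\dist_k(t)\le C_k(\ep^{1/\beta}+\ep).
\]
\end{description}
\end{thm}

No smallness or symmetry is required of the reference flow. In particular, the singular pressure converges to $\pi$ smoothly up to the front. The same estimates construct the limit flow, so that Theorem \ref{main} applies to all compatible data of the hard model.

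\begin{thm}\label{limit}
Compatible data for \eqref{sys}, \eqref{hard} generate a front solution on some interval $[0,\tau]$. It is unique among front solutions.
\end{thm}

\begin{rmk}
Since $\dist_K(0)$ contains time derivatives, the data in Theorem \ref{main} are prepared, in the sense of the bounded derivative principle \cite{BK}. We do not treat unprepared data, nor the instants at which congested regions appear, merge or dissolve.
\end{rmk}

For fixed $\ep$, front solutions are the shock fronts of Majda \cite{Ma1,Ma2}. His theory gives no uniform lifespan, because the sound speed behind the shock is of order $\ep^{-1/(2\beta)}$. Uniform estimates are known for a different degeneration, that of weak shocks \cite{FM}. Incompressible limits are known without boundary, at a wall and at a free surface \cite{KM,Sc,LL}. In those problems no mass crosses the boundary. Here it does, and the energy flux through the front has no sign.

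We reduce the problem to a wave equation for $P$ with a second order boundary condition. For fixed sound speed this reduction, and its treatment by energy integrals, go back to Blokhin, see \cite{BT}; multipliers for a related problem are used in \cite{MT}. Our multiplier is the tangential part of the boundary operator, and we show that the resulting energy stays coercive as the sound speed tends to infinity.

Section \ref{S2} deals with fixed $\ep$ and constructs the prepared data. Section \ref{S3} contains the uniform estimates. Both theorems are proved in Section \ref{S4}.

\section{Solutions for fixed $\ep$}\label{S2}

\subsection{The pressure as an unknown}

Put $\delta=\ep^{1/\beta}$ and $Z=1-\delta z$. The relation $P=P_\ep(Z)$ becomes $z=Z^{\alpha/\beta}(P-Z^\gamma)^{-1/\beta}$. For $P$ in a compact subset of $(1,\infty)$ and small $\delta\ge0$, the implicit function theorem gives a smooth function $z(\delta,P)$ with $z(0,P)=(P-1)^{-1/\beta}$. Hence $\partial_P\log Z=\delta a(\delta,P)$ with $a$ smooth and positive. With $D_t=\pt+\vu\cdot\nabla$, both models read in $\Omega_t$
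\begin{equation}\label{in}
\delta aD_tP+\Div\vu=0,\qquad \vr D_t\vu+\nabla P=0,\qquad D_t\vrs=0,\qquad \vr=\vrs(1-\delta z).
\end{equation}

\subsection{Local existence}

We use the following form of Majda's theorem.

\begin{thm}[\cite{Ma1,Ma2,Me}]\label{majda}
Let $\ep>0$. Consider compatible data for which, on $\Gamma_0$,
\begin{equation}\label{stab}
{\rm Ma}^2\,(\vr/\vr^f-1)<1,\qquad {\rm Ma}^2=\vrs j^2/P_\ep'(Z).
\end{equation}
Then there is a unique front solution with these data on some time interval.
\end{thm}

The general theorem concerns uniformly stable Lax shocks of symmetrizable systems with the block structure property. Existence in $H^s$ is proved in \cite{Ma2}. The lifespan does not depend on $s$, by the continuation criterion in \cite[Section 4]{Me} and finite speed of propagation.

System \eqref{sys}, \eqref{soft} is symmetrizable and has characteristics of constant multiplicity, which gives the block structure \cite{Me}. In a normal mode the perturbation ahead of the shock vanishes. By \eqref{RH} and the transport equation, so does that of $\vrs$ behind it. Uniform stability therefore reduces to Majda's criterion for an isentropic gas, which is \eqref{stab}. In our regime ${\rm Ma}^2=\delta a\vr j^2$, so \eqref{stab} holds for small $\ep$.

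\subsection{Construction of prepared data}

\begin{lemma}\label{data}
Take as reference a formal solution of the hard model. For small $\ep>0$ there are compatible data for the soft model with $\dist_K(0)\le C_K(\delta+\ep)$ for all $K$.
\end{lemma}

\noindent{\it Proof. Step 1: the congested side.} We solve \eqref{in} on the closure of $O$, without boundary conditions, by formal series $\vu=\sum\delta^it^l\vu_{il}(x)$, and likewise for $P$ and $\vrs$. For $i=0$ we take the Taylor coefficients of the reference.

Suppose that the terms of order less than $i$ in $\delta$ are known. The first equation then prescribes $\Div\vu_{il}$ for all $l$. Choose $\vu_{i0}$ with this divergence, and $\vrs_{i0}=0$. Inductively in $l$, the second equation has the form
\[
(l+1)\vu_{i,l+1}=-\nabla P_{il}/\vrs_{00}+\text{known terms}.
\]
Its divergence is an elliptic equation for $P_{il}$, which we solve with $P_{il}=0$ on $S$. This gives $\vu_{i,l+1}$, and the third equation gives $\vrs_{i,l+1}$.

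By Borel's lemma the terms with $l=0$ are the expansion in $\delta$ of data that are smooth in $(\delta,x)$. Each time derivative computed from these data by \eqref{in} is a smooth function divided by a power of $\delta$. Its Laurent expansion obeys the same recursion in $l$ as the formal series, so the two coincide. Each time derivative is therefore smooth at $\delta=0$ and differs from that of the reference by $O(\delta)$, in every $C^K$.

{\it Step 2: the front.} We keep the reference front and use \eqref{RH} to define the Taylor series in $t$ of the free trace. Since $Z^fw=Zj$, this amounts to solving
\[
G(Z^f):=P-P_\ep(Z^f)-\vrs(Zj)^2\Big(\frac1{Z^f}-\frac1Z\Big)=0 .
\]
At the reference, $G'=\vrs w^2-p'(Z^f)>0$ by \eqref{super}. So there is a solution, and all its Taylor coefficients are $O(\delta+\ep)$-close to those of the reference.

{\it Step 3: the free side.} The front is noncharacteristic for the free system. The trace thus determines a formal Taylor solution of that system along $\{0\}\times S$, again $O(\delta+\ep)$-close to the reference. By Borel's construction, with cut-offs independent of $\ep$, we modify the free initial data by $O(\delta+\ep)$ in every $C^K$ so that they have the normal derivatives of this formal solution on $S$. As $\{t=0\}$ is also noncharacteristic, the Taylor series generated by these data along $S$ is the one just constructed. Hence \eqref{RH} holds to infinite order. The Lax inequalities hold for small $\ep$. $\Box$

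\begin{rmk}
Every smooth set $O$ with nonempty boundary, every divergence free $\vu_0$ and every $\vrs_0>0$ on it occur in compatible data of the hard model. Solve \eqref{in} formally for $\delta=0$ as in Step 1, with a boundary pressure so large that $P>1$, and choose any motion of the front with $j>0$. Then $G(0+)=-\infty$, $G(1)>0$, and $G'>0$ at each zero by \eqref{super}. Steps 2 and 3 apply, and the free data are arbitrary away from $S$.
\end{rmk}

\section{Uniform estimates}\label{S3}

In this section $\ep\ge0$ is small. The reference is either a front solution of the hard model, or a formal one on an interval so short that \eqref{super} holds.

\subsection{The free phase}\label{free}

We first arrange that the reference free flow is defined on $[0,\tau]\times\Omega$, with $0<\overline Z^f<1$, and is an exact solution near the closed free region. For a formal solution we extend the free data, solve the Cauchy problem and shorten $\tau$. This does not change the Taylor series.

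For a front solution we extend the free fields smoothly. They solve the symmetric hyperbolic form of \eqref{sys} with a source $s$ that vanishes in the free region. Cutting $s$ off in a thin neighbourhood of that region changes it arbitrarily little in $C^\infty$. So the solution with the truncated source exists on $[0,\tau]$. By \eqref{super} all characteristics leave the free region through the front, and the local energy estimate shows that the solution is unchanged there.

Given data of another solution, we extend their free part and solve on $\Omega$, with the pressure $P_\ep$ and the same source. Standard stability for symmetric hyperbolic systems gives a smooth solution $\cU^f$ on $[0,\tau]\times\Omega$ when $\ep$ and $\dist_{K_0}(0)$ are small. It satisfies
\begin{equation}\label{freeest}
\|\cU^f-\overline\cU^f\|_{C^k}\le C\big(\dist_{k+d+2}(0)+\ep\big),
\end{equation}
with $C$ uniform when the right-hand side is bounded. As long as the front is supersonic and close to the reference front, the free part of the solution equals $\cU^f$, for the same reason as above. From now on $\cU^f$ is a known function.

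\subsection{The equations for the pressure}

Applying $D_t$ to the first equation of \eqref{in}, we obtain
\begin{equation}\label{wave}
\delta aD_t^2P-\Div(\vr^{-1}\nabla P)=\tr(\nabla\vu)^2-\delta a_P(D_tP)^2 .
\end{equation}
On the front, \eqref{RH} can be written as
\begin{equation}\label{RH2}
\vrs=\vr^{*f},\qquad \vu=\vu^f+\sigma N,\qquad V=\vu^f\cdot N+w,
\end{equation}
where
\[
w=\Big(\frac{P-P^f}{\vr^f(1-Z^f/Z)}\Big)^{1/2},\qquad \sigma=\Big(1-\frac{Z^f}{Z}\Big)w,\qquad j=w-\sigma
\]
are now functions of $(t,x,P)$. For small $\delta$ these functions, as well as $w_P$ and $\sigma_P$, are bounded below by a positive constant.

The field $D=\pt+(\vu^f+wN)\cdot\nabla$ is tangent to the moving front, and $D_t=D-j\partial_N$ there. Since $N\cdot\partial_N\vu=\Div\vu-\Div_\Gamma\vu$, the normal component of the momentum equation is
\[
N\cdot D\vu+j\Div_\Gamma\vu-j\Div\vu+\vr^{-1}\partial_NP=0 .
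\]
We insert \eqref{RH2} and $\Div\vu=-\delta a(DP-j\partial_NP)$. With $H=\Div_\Gamma N$ this gives
\begin{equation}\label{B1}
(\sigma_P+\delta aj)DP+j\sigma H+(\vr^{-1}-\delta aj^2)\partial_NP=G_1(t,x,N,P).
\end{equation}
The variation formulas for a surface moving with velocity $\vu^f+wN$ are
\[
DN=-\nabla_\Gamma w-\sum_iN_i\nabla_\Gamma u^f_i,\qquad DH=-\Delta_\Gamma w+G_2(t,x,N,\nabla_\Gamma N,P).
\]
Dividing \eqref{B1} by $j\sigma$ and applying $D$, we therefore get
\begin{equation}\label{B2}
D^2P-c_1\Delta_\Gamma P+c_2D\partial_NP=G_3(t,x,N,\nabla_\Gamma N,P,\partial P),
\end{equation}
\[
c_1=\frac{j\sigma w_P}{\sigma_P+\delta aj}=jw+O(\delta),\qquad
c_2=\frac{\vr^{-1}-\delta aj^2}{\sigma_P+\delta aj}=2j+O(\delta).
\]
The functions $G_i$ are smooth, uniformly in $\delta$, and contain at most two derivatives of $\cU^f$. What matters is that $c_1$ and $c_2$ stay positive and that no third derivative of the front appears.

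\subsection{Formulation on a fixed domain}

We pull the solution back by $\Psi$ and the reference by $\Phi$, without changing their names. Put
\[
U=(\vrs-\overline{\vrs},\vu-\overline\vu),\quad q=P-\overline P,\quad \Theta=(\theta,\pt\theta,\nabla_S\theta),\quad W=(U,\Theta,q),\quad X=(U,\Theta,Z-1).
\]
We extend $\Theta$ to $O$ as $\tilde\chi(y)\Theta(t,\hat y)$, with a cut-off $\tilde\chi$ equal to $1$ on the support of $\chi$. Then $\Psi$ and its first derivatives are smooth functions of $(t,y,\Theta)$. At a fixed time we write
\[
\|v\|_k^2=\sum_{|\nu|\le k}\|\partial^\nu v\|^2_{L^2(O)},\qquad |v|_k^2=\sum_{|\nu|\le k}\|\partial^\nu v\|^2_{L^2(S)} .
\]
Both sums include time and normal derivatives. The symbol $\nabla$ is always spatial.

Let $Y_0=\pt$. Let $Y_1,\dots,Y_m$ be smooth spatial fields, tangent to $S$, which span all directions at interior points and include the fields $\partial_i-n_i\partial_n$ near $S$. We write $Y^\nu$ for a product of $|\nu|$ of the fields $Y_0,\dots,Y_m$. Repeated indices run from $1$ to $m$.

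Let $J=\det\nabla\Psi$. In the new variables $D_t$ becomes $\cD=\pt+b\cdot\nabla$, with $b=(\nabla\Psi)^{-1}(\vu-\pt\Psi)$. Since $j>0$, we have $b\cdot n<0$ on $S$. The field $D$ becomes $T=\pt+c^iY_i$. Define
\begin{equation}\label{ops}
\cL=\delta a_0\cD^2-\Div(A\nabla\,\cdot\,),\qquad \cM=T^2-m^{il}Y_iY_l .
\end{equation}
Here $a_0=Ja$, and $A=\vr^{-1}J(\nabla\Psi)^{-1}(\nabla\Psi)^{-T}$ is a smooth function of $(t,y,X)$. The operator $m^{il}Y_iY_l$ has the principal part of $c_1\Delta_\Gamma$. We take $(m^{il})$ symmetric and positive definite, by adding to it the projection onto the linear relations among the $Y_i$ on $S$. We extend $c^i$ and $m^{il}$ to $O$ with a cut-off, keeping positivity.

For $k\ge4$ let
\[
\eta_k=\delta+\ep+\dist_{k+2}(0)+\|\cU^f-\overline\cU^f\|_{C^{k+3}}+e_{k+3},
\]
where $e_{k+3}$ is the $C^{k+3}$ norm of the errors of the reference in \eqref{in} and \eqref{RH2} for $\ep=0$. Norms are taken over the time interval under consideration.

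Below, $R$ denotes any function with $\|R\|_{C^k}\le C\eta_k$. The letter $F$ denotes any smooth function of $(t,y)$ and the listed arguments which vanishes when these arguments do. Let $\omega$ be the antisymmetric part of the Eulerian velocity gradient. Subtracting the equations of the reference, we obtain in $O$
\begin{align}
\cL q&=F(X,\nabla X)+\delta F(W,\partial W)+R,\label{Eq}\\
\cD(\vu-\overline\vu)&=F(W,\nabla q)+R,\qquad \cD(\vrs-\overline{\vrs})=F(U,\Theta)+R,\label{EU}\\
\cD(\omega-\overline\omega)&=F(W,\nabla W)+R.\label{Eom}
\end{align}
The last equation is the curl of $D_t\vu+\vr^{-1}\nabla P=0$. On $S$, equations \eqref{B2}, \eqref{B1} and \eqref{RH2} give
\begin{align}
\cM q+\mu\,n\cdot A\nabla Tq&=F(W,\partial W)+R,\label{Bq}\\
\tilde m^{il}Y_iY_l\theta&=F(\Theta,q,\partial q)+R,\label{Bth}\\
\pt\theta=F(\theta,\nabla_S\theta,q)+R,&\qquad U=F(\Theta,q)+R.\label{BU}
\end{align}
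Here $\mu>0$, and $\tilde m^{il}Y_iY_l$, the principal part of $-H$, is elliptic on $S$. All coefficients are smooth functions of $(t,y)$ and of $W$ or its trace.

\subsection{The linear estimate}

This is the central step. We need a uniform bound although $\pt^2q$ is controlled in the interior only with the weight $\sqrt\delta$. This dictates the form of the source.

\begin{lemma}\label{lin}
Let $a_0,b,A,c^i,m^{il},\mu$ be bounded by $M_0$ in $C^3$. Assume that $a_0$, $\mu$ and the symmetric matrices $A$, $(m^{il})$ are bounded below by $M_0^{-1}$. Let $q$ be a smooth solution of
\[
\cL q=h_0\cdot v+h:\nabla v+\sqrt\delta f\quad\text{in }O,\qquad \cM q+\mu\,n\cdot A\nabla Tq=g\quad\text{on }S,
\]
where $v$ is vector valued and $h_0,h$ are bounded by $M_1$ in $C^3$. Put
\begin{gather*}
E=\|q\|_1^2+\|\nabla q\|_1^2+\delta\|q\|_2^2,\qquad \cT=\int_0^t|q|_2^2,\qquad
B_l=\int_0^t\big(\|v\|_l^2+|v|_l^2+\|f\|_{l-1}^2\big),\\
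L=\big(E+|q|_1^2+\|v\|_1^2+|v|_1^2+\|f\|_0^2\big)(0)+B_1+\int_0^t\big(E+|g|_0^2\big).
\end{gather*}
There is $\delta_0=\delta_0(M_0)>0$ such that, for $0\le\delta\le\delta_0$ and $0<\kappa\le1$,
\begin{equation}\label{linest}
E(t)+\cT(t)\le\kappa B_2(t)+C(\kappa,M_0,M_1)L(t).
\end{equation}
\end{lemma}

\noindent{\it Proof.} We call a quantity a remainder, and denote it by $\cR$, if for every $\kappa>0$ its modulus is at most
\[
\kappa\big(B_2+\cT+E(t)\big)+C_\kappa L+C(M_0)\sqrt\delta\,\big(\cT+E(t)\big).
\]
It suffices to show that $E(t)+\cT$ is a remainder. The trace theorem gives $|q|_1^2\le CE$ and $|f|_0^2\le C\|f\|_0\|f\|_1$. Together with $\|\zeta(t)\|^2\le\|\zeta(0)\|^2+2\int_0^t\|\zeta\|\|\pt\zeta\|$, this shows that
\begin{equation}\label{low}
\big(\|q\|_0^2+\|\nabla q\|_0^2+|q|_1^2+\|v\|_1^2+|v|_1^2+\|f\|_0^2\big)(t)+\int_0^t\big(|q|_1|q|_2+|f|_0^2\big)=\cR .
\end{equation}

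{\it Step 1: the multiplier.} Let $\varphi=Tq$ and $\lambda=n\cdot A\nabla\varphi$. We compute $\int_0^t\!\int_O\cL\varphi\,\cM q$. The fields $Y_i$ produce no boundary terms, and their commutators with $T$ and $\nabla$ are spatial fields, as is $[T,\nabla]$. Using $\cM q=g-\mu\lambda$ on $S$, we get
\begin{align}
-\int_O\Div(A\nabla\varphi)\,\cM q
&=\int_OA\nabla\varphi\cdot\nabla\cM q+\int_S(\mu\lambda^2-\lambda g)\notag\\
&=\frac12\frac d{dt}\int_O\big(A\nabla\varphi\cdot\nabla\varphi+m^{il}A\nabla Y_iq\cdot\nabla Y_lq\big)
+\int_S(\mu\lambda^2-\lambda g)+O(E).\label{ell}
\end{align}

We turn to $\delta a_0\cD^2\varphi\,\cM q$. First,
\[
\cD^2\varphi\,T\varphi=\cD(\cD\varphi\,T\varphi)-\tfrac12T\big((\cD\varphi)^2\big)+O(|\partial\varphi|^2).
\]
After integration against $\delta a_0$, this leaves at time $t$ the density $\frac12\delta a_0\big[(T\varphi)^2-((\cD-T)\varphi)^2\big]$. Its second term contributes $O(\delta E)$, since $\cD-T$ is spatial. The lateral terms are $O(\delta\cT)$ and the interior ones $O(\int_0^tE)$.

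Next, for vector fields $L_1,\dots,L_5$ and $q_{rs}=L_rL_sq$, the Leibniz rule gives
\[
2(L_1L_2L_3q)\,q_{45}=L_1(q_{23}q_{45})-L_4(q_{23}q_{15})+L_2(q_{34}q_{15})-L_5(q_{34}q_{12})+L_3(q_{45}q_{12}),
\]
up to terms quadratic in $\partial q,\partial^2q$. We take $(L_1,\dots,L_5)=(\cD,\cD,T,Y_i,Y_l)$ and integrate against $\delta a_0m^{il}$. Each product on the right has a factor containing a spatial derivative. The terms at time $t$ are therefore at most $C\delta\|q\|_2\|\nabla q\|_1\le C\sqrt\delta E(t)$, and the others are bounded as before. With \eqref{ell} we conclude that
\begin{equation}\label{en1}
\Big(\|\nabla\varphi\|_0^2+\sum_{i\ge1}\|\nabla Y_iq\|_0^2+\delta\|T\varphi\|_0^2\Big)(t)+\int_0^t|\lambda|_0^2
\le C\Big|\int_0^t\!\!\int_O\cL\varphi\,\cM q\Big|+\cR .
\end{equation}

{\it Step 2: the source.} Commuting $T$ with $\cL$, we find
\[
\cL\varphi=\Xi+\sqrt\delta f_1,\qquad \Xi=h_0'\cdot v_1+h':\nabla v_1,\qquad v_1=(v,\partial v,\nabla q),
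\]
with $h_0',h'$ bounded in $C^1$ and $\|f_1\|_0\le C(\|f\|_1+\sqrt E)$. Since $\sqrt\delta\|\cM q\|_0\le C\sqrt E$, the contribution of $f_1$ is a remainder. So is that of $\Xi\,(\cM q-\pt\varphi)$, because $\|\cM q-\pt\varphi\|_0\le C\sqrt E$.

In $\int_0^t\!\int_O\Xi\,\pt\varphi$ we integrate by parts in time and then in space. As $\|\varphi\|_{H^1(O)}\le C\sqrt E$, we have
\[
\Big|\int_O\Xi\varphi\Big|\le C(\|v_1\|_0+|v_1|_0)\sqrt E,\qquad
\Big|\int_O\pt\Xi\,\varphi\Big|\le C(\|v_1\|_1+|v_1|_1)\sqrt E .
\]
By \eqref{low} and Young's inequality both give remainders. Hence the left side of \eqref{en1} is a remainder.

Poincar\'e's inequality and \eqref{low} now control $\|\pt q\|_0$. Near $S$ the coefficient of $-\partial_n^2$ in $\cL$ is $n\cdot An-\delta a_0(b\cdot n)^2$, which is positive. So the equation and \eqref{low} control $\partial_n^2q$ there. Thus
\begin{equation}\label{en2}
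E(t)+\int_0^t|\lambda|_0^2=\cR .
\end{equation}

{\it Step 3: the traces.} Let $\zeta$ be $\varphi$ or one of the $Y_iq$. Then $\|\cL\zeta\|_0\le C(\|v\|_2+\|f\|_1+\sqrt E)$. We multiply $\cL\zeta$ by $\tilde n\cdot A\nabla\zeta$, where $\tilde n$ is a smooth extension of $n$. After one integration by parts the term containing $\delta$ is a remainder, as in Step 1. The other term gives Rellich's identity
\begin{equation}\label{rel}
\int_0^t\!\!\int_S\big[(n\cdot A\nabla\zeta)^2-Q(\nabla\zeta)\big]=\cR,\qquad Q(\xi)=(n\cdot An)(\xi\cdot A\xi)-(n\cdot A\xi)^2 .
\end{equation}
The form $Q(\nabla\zeta)$ is equivalent to $|\nabla_S\zeta|^2$. Taking $\zeta=\varphi$ and using \eqref{en2}, we get $\int_0^t|\nabla_S\varphi|_0^2=\cR$. The boundary condition gives $\int_0^t|\cM q|_0^2=\cR$.

To separate the two parts of $\cM q$, we integrate their product by parts:
\[
\int_0^t\!\!\int_ST\varphi\;m^{il}Y_iY_lq=\Big[\int_S\varphi\,m^{il}Y_iY_lq\Big]_0^t+\int_0^t\!\!\int_Sm^{il}Y_i\varphi\,Y_l\varphi+\cR .
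\]
At each end the bracket is at most $C\|\varphi\|_{H^{1/2}(S)}\|\nabla q\|_{H^{1/2}(S)}\le CE$. So the product is a remainder, and the same holds for $\int_0^t(|T^2q|_0^2+|m^{il}Y_iY_lq|_0^2)$.

Elliptic regularity on $S$ now bounds all second tangential derivatives. Identity \eqref{rel} with $\zeta=Y_iq$ bounds $\partial_nY_iq$, and $\lambda$ bounds $\partial_nTq$. The equation, restricted to $S$, bounds $\partial_n^2q$. Hence $\cT=\cR$, which together with \eqref{en2} proves the lemma. $\Box$

\subsection{The nonlinear estimate}

Define
\[
\cN_k(t)=\int_0^t\big(\|U\|_k^2+\|q\|_{k-1}^2+\|\nabla q\|_{k-1}^2+\delta\|q\|_k^2+|W|_k^2\big),\qquad m_k=\lfloor k/2\rfloor+4 .
\]

\begin{prop}\label{unif}
There are $c_0,\delta_0>0$, depending only on the reference, with the following property. Let $k\ge4$ and $M\ge1$. Consider a front solution on $[0,t_1]\subset[0,\tau]$ with $0\le\delta\le\delta_0$ and
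\[
\|W\|_{C^4}+\|\cU^f-\overline\cU^f\|_{C^4}\le c_0,\qquad \|W\|_{C^{m_k}}+\eta_k\le M .
\]
Then $\cN_k(t_1)\le C\eta_k^2$, with $C=C(k,M)$ independent of $\ep$ and $t_1$.
\end{prop}

\noindent{\it Proof.} For small $c_0$ the coefficients satisfy the assumptions of Lemma \ref{lin}, with $M_0$ independent of $k$ and $M$. This fixes $\delta_0$.

Write $\eta=\eta_k$, and let $O_l$ denote a function bounded pointwise by $C(\eta+\sum_{|\nu|\le l}|\partial^\nu W|)$. In every product below, all factors except one of highest order are bounded by assumption. Put
\[
\Lambda(t)=\eta^2+\int_0^t\cN_k .
\]
Integration in time gives $\cN_{k-1}\le C\Lambda$. We say that a quantity is \emph{controlled} if it is at most $\kappa\cN_k+C_\kappa\Lambda$ for every $\kappa>0$. We shall show that $\cN_k$ is controlled. Gronwall's lemma then finishes the proof.

{\it Step 1: tangential derivatives of the pressure.} Apply $Y^\nu$, $|\nu|\le k-2$, to \eqref{Eq}. The expressions $Y^\nu F(X,\nabla X)$ and $[Y^\nu,\Div A\nabla]q$ are sums of products of a smooth function of $(t,y,X,\nabla X)$ with factors $v$ or $\nabla v$, where $v$ is one of
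\[
\partial^{\nu'}X\quad(|\nu'|\le k-2),\qquad \partial^{\nu'}\nabla q\quad(|\nu'|\le k-3).
\]
Any two factors carry at most $k$ derivatives together. So all but one are bounded in $C^3$, and these terms have the form $h_0\cdot v+h:\nabla v$. We include $Y^\nu R$ among the components of $v$.

The remaining terms carry a factor $\delta$. They have the form $\sqrt\delta f$, with $f=\sqrt\delta\,O_{k-1}$ and $\partial f=\sqrt\delta\,O_k$. By \eqref{Bq}, $Y^\nu q$ satisfies the boundary condition of Lemma \ref{lin} with $g=O_{k-1}$. Since $Z-1=-\delta z(\delta,P)$, we have
\[
B_2+\int_0^tE\le C(\eta^2+\cN_k),\qquad B_1+\int_0^t|g|_0^2\le C(\eta^2+\cN_{k-1})\le C\Lambda,
\]
where $E$ is the energy of $Y^\nu q$. The initial terms are $O(\eta^2)$.

With $\kappa=1$, \eqref{linest} gives $E\le C(\eta^2+\cN_k)$, and hence $\int_0^tE\le C\Lambda$. A second use of \eqref{linest}, now with small $\kappa$, shows that $\int_0^t|Y^\nu q|_2^2$ is controlled.

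{\it Step 2: normal derivatives of the pressure.} Near $S$ we solve \eqref{Eq} for $\partial_n^2q$ and differentiate. By induction on the number of normal derivatives,
\[
\sum_{|\nu|\le k-1}|\partial^\nu\nabla q|\le C\sum_{|\nu|\le k-1}|\nabla Y^\nu q|+C\delta|\pt^kq|+O_{k-1}
\]
pointwise. Note that $\|\pt^{k-1}q\|_0^2$ and $\delta\|\pt^kq\|_0^2$ are part of the energies of Step 1. Integrating over $O$ and over $S$, we see that all terms of $\cN_k$ involving $q$ are controlled.

{\it Step 3: the front and the traces.} Apply $Y^\nu$, $|\nu|\le k-1$, to \eqref{Bth}. By elliptic regularity, the derivatives of $\theta$ of order $k+1$ with at least two spatial derivatives are bounded in $L^2(S)$ by $C(\eta+|q|_k+|W|_{k-1})$. The first equation of \eqref{BU} gives the same bound for $\pt^k\nabla_S\theta$, and then for $\pt^{k+1}\theta$.

The second equation of \eqref{BU} gives it for the tangential derivatives of $U$ up to order $k$. Since $b\cdot n$ stays away from zero, we can solve \eqref{EU} for $\partial_nU$ and obtain the normal derivatives by induction. Thus
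\[
|W|_k\le C(\eta+|q|_k+|W|_{k-1}),
\]
and $\int_0^t|W|_k^2$ is controlled.

{\it Step 4: the congestion density and the vorticity.} We differentiate the second equation of \eqref{EU} up to $k$ times, and \eqref{Eom} up to $k-1$ times. In the $L^2$ estimate for $\cD$ the boundary flux is at most $C|W|_k^2$. Therefore
\[
\|\vrs-\overline{\vrs}\|_k^2(t)+\|\omega-\overline\omega\|_{k-1}^2(t)\le C(\eta^2+\cN_k(t)),
\]
and the time integral of the left side is at most $C\Lambda$.

{\it Step 5: the velocity.} For a vector field ${\bf v}$ on $\Omega_t$,
\[
\int_{\Omega_t}\big(\tr(\nabla{\bf v})^2-(\Div{\bf v})^2\big)=\int_{\Gamma_t}N\cdot\big({\bf v}\cdot\nabla{\bf v}-{\bf v}\Div{\bf v}\big).
\]
Hence $\|\nabla{\bf v}\|_0^2$ is bounded by the squared norms of the Eulerian divergence and curl, plus $C|{\bf v}|_0|{\bf v}|_1$. Take ${\bf v}=\partial^\nu(\vu-\overline\vu)$ with $|\nu|\le k-1$. Its curl is $\partial^\nu(\omega-\overline\omega)+O_{k-1}$. By \eqref{in}, its divergence is $\delta O_k+O_{k-1}$. By Steps 2--4, $\int_0^t\|\nabla(\vu-\overline\vu)\|_{k-1}^2$ is controlled. Finally, \eqref{EU} expresses $\pt^k(\vu-\overline\vu)$ through controlled quantities. So $\cN_k$ is controlled. $\Box$

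\section{Passage to the limit $\ep\to0$}\label{S4}

\subsection{A lifespan independent of $\ep$}\label{life}

Under the assumptions of Proposition \ref{unif}, integration in time gives $\sup_t\|W\|_{k-2}\le C\eta_k$. By the Sobolev embedding,
\begin{equation}\label{sob}
\|W\|_{C^{k-3-\lfloor d/2\rfloor}}\le C(k,M)\,\eta_k .
\end{equation}
For $k\ge k_0=d+14$, the order on the left is at least $m_{k+1}$.

Let $\ep>0$, and suppose that $\eta_{k_0}$, computed on $[0,\tau]$, is sufficiently small. Theorem \ref{majda} gives a front solution on a maximal interval $[0,t_\ep)$. As long as $t\le\tau$ and $\|W\|_{C^{m_{k_0}}}\le c_0/2$, estimate \eqref{sob} improves this bound to $c_0/4$. By continuity it holds up to $\min(t_\ep,\tau)$. Since $c_0$ and $\delta_0$ do not depend on $k$, induction gives \eqref{sob} for every $k\ge k_0$, with a constant depending only on $k$ and on a bound for $\eta_k$.

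Suppose that $t_\ep\le\tau$. Then the solution extends smoothly to $t=t_\ep$. It is close to the reference and $\delta$ is small, so the inequalities of Definition \ref{def} and \eqref{stab} remain strict. Its values at $t_\ep$ are compatible data, and Theorem \ref{majda} continues it, a contradiction. Hence $t_\ep>\tau$.

\subsection{Proof of Theorem \ref{main}}

The reference is exact, so $e_{k+3}=0$. By \eqref{freeest},
\[
\eta_k\le C\big(\dist_{k+d+5}(0)+\delta+\ep\big).
\]
Section \ref{life}, with $K_0=k_0+d+5$, gives the existence in (a), and uniqueness comes from Theorem \ref{majda}. Part (b) follows from \eqref{sob}, \eqref{freeest} and $Z=1-\delta z(\delta,P)$.

The energy $\frac12\vr|\vu|^2+Z\int_{1/2}^ZP_\ep(s)s^{-2}\,{\rm d}s$ is conserved on each side of the front. By \eqref{RH}, its production per unit area of the front is
\[
Z^fw\Big[\int_{1/Z}^{1/Z^f}P_\ep(1/s)\,{\rm d}s-\frac{P+P^f}{2}\Big(\frac1{Z^f}-\frac1Z\Big)\Big].
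\]
The integrand is at most $P$, and tends to $s^{-\gamma}$ locally uniformly in $s>1$. The pair $(Z^f,P)$ stays in a compact subset of $(0,1)\times(1,\infty)$. By convexity of $s^{-\gamma}$, the bracket is at most $-\frac12(P-1)(1/Z^f-1)+o(1)$, uniformly as $\ep\to0$. So it is negative for small $\ep$, which completes (a).

The upper bound in (c) follows from (b) and Lemma \ref{data}. For the lower bound, note that $1-Z\ge c\delta$ in the congested region, where $\overline Z=1$. In the free region $P-p(Z)\ge c\ep$, while $\overline P-p(\overline Z)=0$. $\Box$

\subsection{Proof of Theorem \ref{limit}}

Take as reference a formal solution with the given data, and use the data of Lemma \ref{data}. The errors of the reference vanish to infinite order at $t=0$. Hence $\eta_{k_0}$ is as small as we wish when $\tau$ and $\ep$ are small. The constants of Proposition \ref{unif} are not affected by shortening $\tau$.

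By Section \ref{life}, the soft solutions exist on a common interval $[0,\tau]$. There $W$ is bounded in every $C^k$ and small in $C^4$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C^\infty$. The limit satisfies \eqref{in} and \eqref{RH} with $\delta=0$, the inequalities of Definition \ref{def}, and the initial conditions. It is the required front solution.

Finally, let two front solutions of the hard model agree at some time. Then their Taylor series agree at that time. Take one of them as reference and this time as the origin. The other satisfies the assumptions of Proposition \ref{unif} on a short interval, with $\delta=0$ and $\eta_k=0$. So the two agree on that interval, and by continuation as long as both exist. $\Box$

\end{document}
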